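\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ho}{\mathsf{Ho}}
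\newcommand{\Mot}{\mathsf{M}}
\newcommand{\tY}{\tilde Y}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[]{Resolutions of compact complex spaces with control on the double complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasuya and Stelzig showed that the quotient of a compact complex $n$-fold by an abelian group of order $2^r3^s$ has a resolution whose double complex is, up to squares, the sum of the invariant forms and a shift of a double complex $R$ with the formal properties of an $(n-2)$-fold. We prove this (1) for every finite group, (2) for every resolution and (3) for arbitrary singularities, where the invariant forms are replaced by a double complex computing intersection cohomology. Moreover, (4) $R$ is a direct summand of the double complex of an actual compact complex manifold of dimension $n-2$. For the functorial resolution of a finite quotient, this manifold is built from fixed loci and projective manifolds.
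\end{abstract}

\maketitle

\section{Introduction}

The double complex $(A_X,\del,\delbar)$ of smooth $\C$-valued forms on a compact complex manifold $X$ is a direct sum of squares and finitely many zigzags \cite{KQ20,Ste21}. The zigzags determine the Fr\"olicher spectral sequence
\[
E_1^{p,q}=H^{p,q}_{\delbar}(X)\Longrightarrow H^{p+q}_{dR}(X;\C)
\]
and the relative position of the two Hodge filtrations. For instance, $X$ is a $\del\delbar$-manifold if and only if all of them have length one, i.e.\ are dots. We write $A\simeq B$ if two double complexes are connected by bigraded quasi-isomorphisms, or equivalently have the same zigzags, and we put $A[r,r]^{p,q}:=A^{p-r,q-r}$.

Many non-K\"ahler manifolds arise by resolving a singular space, and one would like to know which zigzags the resolution adds. Following examples such as those in \cite{ASTT}, Kasuya and Stelzig proved the following \cite[Theorem 1]{KS}. If a finite abelian group $G$ of order $2^r3^s$ acts on a compact complex $n$-fold $X$, then $Y=X/G$ has a resolution $\tY$ with
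\begin{equation}\label{eqn: KS}
A_{\tY}\simeq A_X^G\oplus R[1,1],
\end{equation}
where $R$ \emph{looks like} the double complex of a compact complex manifold of dimension $k=n-2$. This means that $R$ lives in degrees $0\leq p,q\leq k$ and that
\begin{enumerate}
\item[(a)] its collection of zigzags is invariant under the reflections in $p=q$ and in $p+q=k$,
\item[(b)] every zigzag meeting one of the four corners is a dot,
\item[(c)] no zigzag has even length if $k=2$.
\end{enumerate}
Their proof blows up fixed loci and applies the blow-up formula \cite{Ste21b}. In general this does not resolve the quotient, already for groups of order $5$. Cesarino, Sferruzza and Tomassini \cite{CST} apply the same strategy to groups with a normal series whose cyclic factors act by scalars normal to their fixed loci. Kasuya and Stelzig ask, at the end of \cite[Section 3]{KS}, how generally \eqref{eqn: KS} holds, with a view to arbitrary resolutions of rational singularities.

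We show that no hypothesis on the group, the resolution or the singularities is needed, and that $R$ comes from an actual manifold.

\begin{thmintro}\label{thm: main}
Let $Y$ be an irreducible compact complex space of dimension $n$. There is a double complex $I_Y$, with total cohomology the intersection cohomology $IH^\bullet(Y;\C)$, such that:
\begin{enumerate}
\item\label{it: quotient} If $Y=X/G$ for a finite group $G$ acting on a compact complex manifold $X$, then $I_Y\simeq A_X^G$. More generally, if $Y$ underlies an orbifold, then $I_Y\simeq A_Y^{orb}$, the double complex of orbifold forms.
\item\label{it: main} Let $\pi:\tY\to Y$ be any resolution. Let $\Sigma\subsetneq Y$ be a closed analytic subset outside of which $\pi$ is an isomorphism, and suppose that $\pi^{-1}(\Sigma)$ has codimension at least $c\geq 1$. Then
\[
A_{\tY}\simeq I_Y\oplus R[c,c],
\]
where $R$ is a direct summand of $A_Z$ for a compact complex manifold $Z$ of dimension $n-2c$ which admits a projective morphism to $\Sigma$. Furthermore, $R$ looks like the double complex of a compact complex manifold of dimension $n-2c$.
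\end{enumerate}
\end{thmintro}

The manifold $Z$ may be disconnected or empty, and $\pi$ need not be projective. One may always take $c=1$. Thus \eqref{eqn: KS} holds for every finite group and every resolution. The isomorphism $\pi_1(\tY)\cong\pi_1(X/G)$ is already known in this generality \cite[Section 7]{Kol93}.

The theorem is sharp: for every $c$ and every compact connected $(n-2c)$-fold $Z$, the case $R\simeq A_Z$ occurs (Example \ref{ex: sharp}). So the zigzags that can appear in $R$ are exactly those that appear on compact complex manifolds of dimension $n-2c$. Also, intersection cohomology cannot be replaced by ordinary cohomology, even for rational singularities (Example \ref{ex: node}).

For constructions, one wants to read off the shapes of the new zigzags from the group action. This is impossible for arbitrary resolutions, since blow-ups can destroy the $\del\delbar$-property \cite{LR}. It is possible for a \emph{functorial} resolution. By this we mean one given by a procedure which is an isomorphism over the smooth locus and commutes with local isomorphisms and with products by manifolds. Such procedures exist \cite{BM08}, \cite[Section 5]{Tem12}.

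\begin{thmintro}\label{thm: fixed}
Let a finite group $G$ act on a connected compact complex $n$-fold $X$, and let $\tY$ be a functorial resolution of $X/G$. Then \eqref{eqn: KS} holds with $R$ a direct summand of a finite sum $\bigoplus_i A_{F_i\times T_i}$. Here each $F_i$ is a connected component of the fixed locus of a subgroup of $G$, and $T_i$ is a projective manifold of dimension $n-2-\dim F_i\geq 0$.
\end{thmintro}

In particular, $\tY$ is a $\del\delbar$-manifold as soon as $A_X^G$ and the fixed components of codimension at least two have the $\del\delbar$-property. The same holds for degeneration of the Fr\"olicher spectral sequence at a given page (Corollary \ref{cor: shapes}).

For projective varieties, the model for Theorem \ref{thm: main} is the decomposition theorem \cite{BBD,Sai88}, and $Z$ can be obtained from hyperplane sections of the exceptional set. The main difficulty is to find $Z$ when there are no hyperplane sections. We show that a family of projective manifolds over any compact base is generically pulled back from an algebraic family, after passing to a compactified frame bundle. This provides a substitute for hyperplane sections. It also shows that flat Hodge classes on the fibres come from closed forms of pure type. Such forms act on double complexes, and Saito's strictness theorem lets us test on constructible sheaves whether the resulting endomorphisms are invertible.

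Our category of correspondences is modelled on the relative motives of Corti and Hanamura \cite{CH00}; see also \cite{dCM15}. The idea of singling out a summand common to all resolutions by the Krull--Schmidt theorem is taken from Hone and Williamson \cite{HW}. Saito's theory was applied to forms on resolutions of complex spaces in \cite{KeS21}, and to Bogomolov--Guan manifolds in \cite{KR}. For algebraic orbifolds, destackification \cite{BR19} offers a different approach to resolution, which we do not use.

\section{Preliminaries}

Complex spaces are reduced. Manifolds are complex and of pure dimension. A Zariski open set is the complement of a closed analytic subset, and a general point is one in a suitable dense Zariski open set. A morphism is projective if it is proper and has a relatively ample line bundle. Finite morphisms are projective, and so are composites of projective morphisms of compact spaces.

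We freely use resolution of singularities, as well as Hironaka's flattening theorem and Chow lemma \cite{Hir75}. In particular, any resolution of a compact space $Y$ is dominated by one which is projective over $Y$ and in which a given nowhere dense closed analytic subset of $Y$ has simple normal crossing preimage. Auxiliary resolutions are taken to be projective and isomorphisms over the smooth locus, unless stated otherwise.

\subsection{Double complexes up to squares}\label{sec: Ho}
We refer to \cite{Ste21,Ste23} for the following. Let $\Ho$ be the category of bounded double complexes, with maps taken modulo those that factor through a sum of squares. A map is invertible in $\Ho$ if and only if it is a bigraded quasi-isomorphism, i.e.\ an isomorphism on $H_\del$ and $H_{\delbar}$. If these two cohomologies are finite dimensional, the double complex is isomorphic in $\Ho$ to the finite dimensional sum of its zigzags. Hence morphism spaces between such objects are finite dimensional. Their idempotents split, because idempotents lift along surjections of finite dimensional algebras. If $A$ is a summand of $B$ in $\Ho$, the zigzags of $A$ are among those of $B$, counted with multiplicity.

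On any manifold $X$, the inclusion $\cA_X\subseteq\cA'_X$ of the sheaves of forms into the sheaves of currents is a quasi-isomorphism for $\del$ and for $\delbar$. It therefore induces an isomorphism in Bott--Chern cohomology. In particular, a closed current of type $(p,q)$ is cohomologous to a closed smooth form of type $(p,q)$.

\subsection{Direct images under projective morphisms}
Let $Y$ be a compact complex space. In the constructible derived category $D^b_c(Y)$ of sheaves of $\C$-vector spaces, morphism spaces are finite dimensional and idempotents split.

Let $S\subseteq Y$ be an irreducible closed analytic subset. By a local system on $S$ we mean one on a dense Zariski open subset of the smooth locus of $S$, up to shrinking that subset. We normalize the intersection complex $IC_S(\LL)$ so that it restricts to $\LL$ in degree $0$. Call $K\in D^b_c(Y)$ \emph{split} if it is a finite sum
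\[
K\cong\bigoplus_{S,k}IC_S(\LL^k_S)[-k].
\]
Summands of split complexes are split. There are no nonzero maps between perverse intersection complexes with different supports. So the perverse cohomology sheaves of $K$ decompose canonically by support, and
\[
V_S(K):=\bigoplus_k\LL_S^k
\]
is an additive functor from split complexes to graded local systems on $S$. Up to regrading, it takes Verdier duals to duals. If $K$ is supported in $S$, then $V_S(K)$ consists of the ordinary cohomology sheaves of $K$ at general points of $S$.

\begin{thm}[Saito]\label{thm: Saito}
Let $f:X\to Y$ be a projective morphism, where $X$ is a manifold of dimension $d$.
\begin{enumerate}
\item\label{it: strict} If $Y$ is a manifold, not necessarily compact, the filtered $\cD$-module direct image $f_+(\omega_X,F)$ is strict and has regular holonomic cohomology.
\item\label{it: split} If $Y$ is a compact complex space, $Rf_*\C_X$ is split.
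\item\label{it: Gysin} In case \eqref{it: split}, suppose that $f^{-1}(S)$ is a simple normal crossing divisor with components $D_i$. Then the Gysin map $\bigoplus_i Rf_*\C_{D_i}[-2]\to Rf_*\C_X$ is surjective on $V_S$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement \eqref{it: strict} is part of \cite[Th\'eor\`eme 5.3.1]{Sai88}. So are the relative hard Lefschetz theorem and the decomposition of the perverse direct images into intersection complexes. These two statements are local on $Y$, so they also hold for singular $Y$. They imply \eqref{it: split} by Deligne's criterion \cite{Del68}.

For \eqref{it: Gysin}, let $j$ be the inclusion of $X\setminus f^{-1}(S)$. The two lowest graded pieces of the weight filtration on $Rj_*\C[d]$ are $\C_X[d]$ and $\bigoplus_i\C_{D_i}[d-1]$. The weight spectral sequence of perverse direct images degenerates at $E_2$ \cite[2.14, 2.15]{Sai90}. Hence the image of the Gysin map on perverse cohomology is the kernel of
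\[
{}^p\cH^l(Rf_*\C_X)\longrightarrow{}^p\cH^l(Rf_*Rj_*\C).
\]
The summands of $Rf_*\C_X$ supported on $S$ map to zero, since $Rf_*Rj_*\C$ is a direct image from $Y\setminus S$.
\end{proof}

\subsection{Families of projective manifolds over a compact base}
Let $S$ be an irreducible compact complex space. A \emph{family} over $S$ is a projective morphism $f:X\to S$ from a compact manifold. It is a submersion over a dense Zariski open set. There, $\HH^k(X):=R^kf_*\Q$ is a polarizable variation of Hodge structure, or \emph{variation} for short. Variations form a semisimple category. We write $\HH(X)[r,r]$ for the graded variation with $\HH^{k-2r}(X)(-r)$ in degree $k$. The \emph{dominant part} of a space over $S$ is the union of its irreducible components that surject onto $S$.

\begin{lem}\label{lem: algebraic}
Let $X\to S$ be a family with nonempty general fibre. There is a commutative diagram
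\[
\begin{tikzcd}
X\ar[d]&W\ar[l,"a"']\ar[r,"b"]\ar[d,"w"]&\cX\ar[d]\\
S&P\ar[l,"\rho"']\ar[r,"\beta"]&B
\end{tikzcd}
\]
in which $W$ and $P$ are compact manifolds, $P$ is connected, $\cX$ is a projective manifold and $B$ is an irreducible projective variety. The map $\rho$ is projective and surjective, and $\beta$ is surjective with connected fibres. Both squares are cartesian over a dense Zariski open set $P^\circ\subseteq P$.
\end{lem}
\begin{proof}
Embed $X$ over $S$ into the projectivization of a coherent sheaf. On a suitable resolution $S_1$, projective over $S$, this sheaf becomes locally free modulo torsion. We obtain a vector bundle $\cV$ on $S_1$, say of rank $l$, and a closed subspace $X_1$ of its bundle of lines $\PP(\cV)$ which agrees with $X$ over a dense Zariski open set.

Put $P_1:=\PP(\mathcal{H}om(\cV,\Oh^l))$. The formula $([v],[\varphi])\mapsto([\varphi v],[\varphi])$ defines a bimeromorphic map
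\[
\PP(\cV)\times_{S_1}P_1\dashrightarrow\PP^{l-1}\times P_1,
\]
which is an isomorphism over the set of invertible $\varphi$. Take the strict transform of $X_1\times_{S_1}P_1$ in $\PP^{l-1}\times P_1$, and flatten it by a projective modification $P\to P_1$ with $P$ smooth. This gives a holomorphic map from $P$ to the Douady space of $\PP^{l-1}$. That space is the Hilbert scheme, so its components are projective.

Let $\beta:P\to B$ be the first map in the Stein factorization. Then $B$ is finite over a projective scheme, hence projective. The general fibre of the universal family over $B$ is a smooth fibre of $X\to S$. Let $\cX$ be a resolution of the reduced total space of this family. Finally, let $W$ be a resolution of the graph of the resulting meromorphic map to $\cX$ from the dominant part of $X\times_SP\to P$.
\end{proof}

We will use the following descent property. Let $\tau:P\to T$ be a surjection with connected fibres from a connected compact manifold, and let $\LL$ be a local system defined on a dense Zariski open set $T^\circ$. A flat section of $\tau^*\LL$ over a dense Zariski open set extends to $\tau^{-1}(T^\circ)$, since $P$ is smooth. It then comes from a flat section of $\LL$, since the fibres are connected.

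The next lemma is a global invariant cycle theorem with control on the type. There is no K\"ahler hypothesis on $X$ or $S$.

\begin{lem}\label{lem: invariant}
Let $X\to S$ be a family and $\xi$ a flat section of $\HH^k(X)\otimes\C$. Each Hodge component $\xi^{p,q}$ is flat, and is the fibrewise cohomology class of a closed smooth $(p,q)$-form on $X$.
\end{lem}
\begin{proof}
We may assume that the general fibre is nonempty, and use the diagram of Lemma \ref{lem: algebraic}. We have $\rho^*\HH^k(X)\cong\beta^*\HH^k(\cX)$, so $\rho^*\xi$ descends to a flat section of $\HH^k(\cX)\otimes\C$. By Deligne's global invariant cycle theorem \cite[4.1.1]{Del71}, this section is the restriction of a class on $\cX$. Represent the $(p,q)$-component of that class by a closed $(p,q)$-form $\alpha$. Over $P^\circ$, the fibrewise class of $b^*\alpha$ is $\rho^*\xi^{p,q}$. Thus $\xi^{p,q}$ is flat.

Let $\eta$ be a Chern form of a $\rho$-ample line bundle and $e:=\dim P-\dim S$. Then
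\[
\Theta:=a_*(b^*\alpha\wedge w^*\eta^e)
\]
is a closed current of type $(p,q)$ on $X$. Let $s\in S$ be general. Then $s$ is a regular value for $X$, $P$ and $W$, and $P^\circ\cap P_s$ is dense in $P_s$. The map $\mu=(a,w):W_s\to X_s\times P_s$ is an isomorphism over $X_s\times(P^\circ\cap P_s)$. So the K\"unneth component of $\mu_*[b^*\alpha]$ in $H^k(X_s)\otimes H^0(P_s)$ is $\xi^{p,q}_s\otimes1$. All other components are killed by $\eta^e$. Base change and the projection formula give
\[
[\Theta]|_{X_s}=\Big(\int_{P_s}\eta^e\Big)\,\xi_s^{p,q}.
\]
The integral is positive and independent of $s$. Divide by it, and replace $\Theta$ by a cohomologous closed smooth form of the same type.
\end{proof}

The following lemma replaces hyperplane sections. The manifold $Z$ in it is not claimed to map to $X$.

\begin{lem}\label{lem: hyperplane}
Let $X\to S$ be a family with $\dim X=\dim S+m$, and let $c\geq1$. There is a family $Z\to S$ with $\dim Z=\dim X-c$ such that $\HH^k(X)$ is a direct summand of
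\[
\HH^k(Z)\quad\text{for }k\leq m-c,\qquad\qquad\HH^{k-2c}(Z)(-c)\quad\text{for }k\geq m+c.
\]
\end{lem}
\begin{proof}
If $m<c$ or the general fibre is empty, take $Z=\emptyset$. Otherwise, use Lemma \ref{lem: algebraic} and let $P\to T\to S\times B$ be the Stein factorization of $(\rho,\beta)$. Then $T$ is projective over $S$. By descent, the pullbacks of $\HH(X)$ and $\HH(\cX)$ are isomorphic variations on a dense Zariski open set $T^\circ\subseteq T$.

Choose a general point $t\in T^\circ$, with image $(s,o)\in S\times B$. At $t$, the map $T\to S$ is a submersion and $T\to S\times B$ is an immersion. So near $t$, the fibre $T_s$ is immersed in a projective space containing $B$. Choose a linear subspace through $o$ of codimension $\dim T-\dim S$ which is transversal to $T_s$ at $t$. Let $S'$ be the irreducible component through $t$ of its preimage in $T$. The map $g:S'\to S$ is projective and a local isomorphism at $t$. Hence it is surjective and generically finite.

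Now choose a linear section $\cZ\subseteq\cX$ of codimension $c$ which is transversal to $\cX_o$. Let $Z$ be a resolution of the dominant part of $\cZ\times_BS'\to S'$. It is a family over $S'$, with variation denoted $\HH(Z/S')$, and hence also a family over $S$. Since $S'$ meets $T^\circ$, the Lefschetz hyperplane theorem gives injections $g^*\HH^k(X)\to\HH^k(Z/S')$ for $k\leq m-c$. Therefore
\[
\HH^k(X)\subseteq g_*g^*\HH^k(X)\subseteq g_*\HH^k(Z/S')=\HH^k(Z),
\]
and this inclusion splits by semisimplicity. The case $k\geq m+c$ follows by Poincar\'e duality on the fibres.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

Throughout this section, $Y$ is an irreducible compact complex space of dimension $n$.

\subsection{A nilpotence lemma}
Let $\cE_Y$ be the sheaf of smooth forms on $Y$. Locally, it consists of the forms on an ambient manifold, modulo the differential ideal generated by the holomorphic equations of $Y$ and their conjugates. An \emph{$\cE_Y$-complex} is a bounded double complex of sheaves on $Y$ which is a bigraded $\cE_Y$-module and satisfies the Leibniz rule for $\del$ and $\delbar$. Its terms are fine. Examples are $f_*\cA_X$ and $f_*\cA'_X$, for a holomorphic map $f:X\to Y$ from a manifold.

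A \emph{chain} $u$ from $\cK$ to $\cL$ is a formal linear combination of finite strings of maps of $\cE_Y$-complexes leading from $\cK$ to $\cL$. An arrow may point backwards if it is a quasi-isomorphism of complexes of sheaves for both $\del$ and $\delbar$. A chain induces a morphism $A(u)$ in $\Ho$ between the global sections. It also induces a morphism $K(u)$ between the total complexes, in the derived category of sheaves of $\C$-vector spaces on $Y$.

\begin{lem}\label{lem: nilpotent}
Suppose that $Y$ is covered by open sets $U$ on which $\cK$ is a direct summand of $f_*\cA_X$, for some projective morphism $f:X\to U$ from a manifold. Let $u$ be a chain from $\cK$ to itself with $K(u)=0$. Then $u$ acts nilpotently on $H_\del$ and $H_{\delbar}$ of $\Gamma(Y,\cK)$.
\end{lem}
\begin{proof}
The hypotheses are invariant under conjugation, so we only treat $\delbar$. By compactness and the hypercohomology spectral sequence, it suffices to show that $u$ is nilpotent on the cohomology sheaves of $(\cK,\delbar)$ over each small $U$.

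Embed $U$ as a closed subspace of a polydisc $\Delta$ with coordinates $y_1,\dots,y_l$. Let $\cD$ be the sheaf of holomorphic differential operators on $\Delta$, filtered by order. For any $\cE_Y$-complex $\cL$, make $\hat\cL:=\cL\otimes_{\Oh_\Delta}\cD$ a filtered complex of right $\cD$-modules by
\[
\omega\otimes Q\longmapsto d\omega\otimes Q+\sum_i dy_i\wedge\omega\otimes\del_{y_i}Q,\qquad
F_m\hat\cL:=\bigoplus_{p,q}\cL^{p,q}\otimes F_{m+p}\cD.
\]
Writing $\zeta_i$ for the symbol of $\del_{y_i}$, we have
\[
\gr^F\hat\cL=\Big(\cL\otimes_\C\C[\zeta_1,\dots,\zeta_l],\ \delbar+\sum_i\zeta_i\,dy_i\wedge\Big).
\]
Filtering by $p$, we see that a $\delbar$-quasi-isomorphism induces a quasi-isomorphism on $\gr^F$. As $F_m=0$ for $m\ll0$, it induces a filtered quasi-isomorphism. So $u$ acts on $\hat\cK$ in the filtered derived category. The Koszul resolutions of $\Oh_\Delta$ and of $\C$ give natural quasi-isomorphisms
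\begin{equation}\label{eqn: Koszul}
\hat\cL\otimes^L_{\cD}\Oh_\Delta\cong(\cL,d),\qquad\qquad\gr^F\hat\cL\otimes^L_{\C[\zeta]}\C\cong(\cL,\delbar).
\end{equation}

For $\cL=f_*\cA_X$, the complex $\hat\cL$ is, up to shift, the filtered direct image of $\omega_X$ on $\Delta$, computed with the Dolbeault resolution. By Theorem \ref{thm: Saito}\eqref{it: strict}, its summand $\hat\cK$ is strict and has regular holonomic cohomology. By \eqref{eqn: Koszul} and the Riemann--Hilbert correspondence, the action of $u$ on the modules $\cH^j(\hat\cK)$ corresponds to that of $K(u)$ on perverse cohomology. So it is zero. By strictness, $\cH^j(\gr^F\hat\cK)=\gr^F\cH^j(\hat\cK)$, and $u$ acts by zero on these sheaves too. Now consider the spectral sequence
\[
\operatorname{Tor}_i^{\C[\zeta]}\big(\cH^j(\gr^F\hat\cK),\C\big)\Longrightarrow\cH^{j-i}(\cK,\delbar)
\]
given by \eqref{eqn: Koszul}. Its terms vanish unless $0\leq i\leq l$. Hence $u^{l+1}$ acts by zero on the abutment.
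\end{proof}

\subsection{The double complex $I_Y$}
To a compact manifold $X$ with a holomorphic map $f:X\to Y$ we attach the $\cE_Y$-complex $h(X):=f_*\cA_X$. Let $g:X'\to X$ be a map of such manifolds over $Y$, with $r=\dim X-\dim X'$, and let $\alpha$ be a closed $(p,p)$-form on $X$. We have chains
\[
g^*:h(X)\to h(X'),\qquad g_*:h(X')[r,r]\to h(X),\qquad\alpha\wedge:h(X)[p,p]\to h(X).
\]
Here $g_*$ is the push-forward into currents, followed by the backward arrow $f_*\cA'_X\leftarrow f_*\cA_X$.

\begin{defi}
Consider the category with objects $h(X)[r,r]$, $r\in\Z$. Its morphisms are the pairs $(A(u),K(u))$, where $u$ is a linear combination of composites of shifts of the chains above. Let $\Mot(Y)$ be obtained from it by adjoining finite direct sums and images of idempotents.
\end{defi}

There are additive functors $A:\Mot(Y)\to\Ho$ and $K:\Mot(Y)\to D^b_c(Y)$, which send $h(X)$ to $A_X$ and $Rf_*\C_X$. The total cohomology of $A(N)$ is the hypercohomology of $K(N)$. Morphism spaces in $\Mot(Y)$ are finite dimensional. Hence the Krull--Schmidt theorem holds, and an endomorphism of an indecomposable object is either nilpotent or invertible.

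Complex conjugation acts on $\Mot(Y)$. So does duality. Indeed, for $d=\dim X$, integration identifies the dual of $A_X$ in $\Ho$ with $A_X[-d,-d]$, and the Verdier dual of $Rf_*\C_X$ with $Rf_*\C_X[2d]$. In both categories, dualizing exchanges $g^*$ with $g_*$ and preserves $\alpha\wedge$. We obtain a duality on $\Mot(Y)$ with $h(X)^\vee=h(X)[-d,-d]$, compatible with $A$ and $K$.

If $g$ is a modification of manifolds, then $g_*g^*=\id$. So for any resolution $\tY$, the object $h(\tY)$ is a summand of $h(\tY')$ for a resolution $\tY'$ which is projective over $Y$. We write $V_S(N):=V_S(K(N))$ whenever $K(N)$ is split.

\begin{lem}\label{lem: summands}
Let $\tY\to Y$ be a resolution.
\begin{enumerate}
\item\label{it: conservative} If $N$ is a nonzero summand of $h(\tY)$, then $K(N)$ is split and nonzero.
\item\label{it: unique} In a decomposition of $h(\tY)$ into indecomposables, exactly one summand $I$ has $V_Y(I)\neq0$. Up to isomorphism, it is independent of the resolution and of the decomposition. It is isomorphic to its conjugate and to $I^\vee[n,n]$.
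\end{enumerate}
\end{lem}
\begin{proof}
For \eqref{it: conservative}, we may assume that $\tY$ is projective over $Y$. Then $K(N)$ is split by Theorem \ref{thm: Saito}\eqref{it: split}. Let $e$ be the idempotent defining $N$. If $K(e)=0$, Lemma \ref{lem: nilpotent} shows that $H_\del$ and $H_{\delbar}$ of $A(N)$ vanish. Then also $A(e)=0$, so $e=0$.

In \eqref{it: unique}, the first claim holds because $V_Y(h(\tY))$ has rank one. If $\tY'$ dominates $\tY$, then $I$ is also an indecomposable summand of $h(\tY')$. Any two resolutions are dominated by a third, so independence follows from the Krull--Schmidt theorem. The conjugate of $I$ and $I^\vee[n,n]$ are again indecomposable summands of $h(\tY)$ with nonzero $V_Y$, so they are isomorphic to $I$.
\end{proof}

\begin{defi}
We put $I_Y:=A(I)$. It is well defined up to bigraded quasi-isomorphism.
\end{defi}

\subsection{The remaining summands}
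For a family $X$ over an irreducible closed analytic subset $S\subseteq Y$, we have $V_S(h(X)[r,r])=\HH(X)[r,r]\otimes\C$. We suppress the complexification from now on.

\begin{lem}\label{lem: full}
Let $X$ and $X'$ be families over $S$. Every morphism of graded variations $\HH(X)[r,r]\to\HH(X')[r',r']$ is induced by a morphism $h(X)[r,r]\to h(X')[r',r']$ in $\Mot(Y)$.
\end{lem}
\begin{proof}
Let $W$ be a resolution of the dominant part of $X\times_SX'$, with projections $g$ and $g'$ to $X$ and $X'$. It is a family with general fibre $X_s\times X'_s$. By Poincar\'e duality and the K\"unneth formula, the given morphism is a flat section of $\HH^{2p}(W)$ of type $(p,p)$, where $p=\dim X-\dim S+r-r'$. Let $\alpha$ be a closed $(p,p)$-form inducing it, as in Lemma \ref{lem: invariant}. By base change to the general fibre, $g'_*\circ(\alpha\wedge)\circ g^*$ is the required morphism.
\end{proof}

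Now fix $\pi:\tY\to Y$, $\Sigma$ and $c$ as in Theorem \ref{thm: main}, and let $S\subseteq\Sigma$ be an irreducible closed analytic subset.

\begin{lem}\label{lem: exceptional}
There is a family $E\to S$ with $\dim E=n-c$ and a map $\nu:E\to\tY$ over $Y$ such that, in
\[
\HH(E)[c,c]\xrightarrow{\ \nu_*\ }V_S(h(\tY))\xrightarrow{\ \nu^*\ }\HH(E),
\]
the first map is surjective, the second is injective, and the composite $\phi$ is a morphism of graded variations.
\end{lem}
\begin{proof}
Choose a modification $g:\tY'\to\tY$ by a manifold such that $\pi g$ is projective and $(\pi g)^{-1}(S)$ is a simple normal crossing divisor, with components $D_i$. By Theorem \ref{thm: Saito}\eqref{it: Gysin} and $g_*g^*=\id$, the Gysin maps of the $D_i\to\tY$ are jointly surjective on $V_S$. If $c=1$, we take $E=\coprod D_i$.

In general, $g(D_i)\subseteq\pi^{-1}(\Sigma)$ has dimension at most $n-c$. Send a general point of $g(D_i)$ to its fibre in $D_i$. By flattening, this defines a generically injective meromorphic map to a component of the relative Hilbert scheme of $D_i$ over $S$, which is projective over $S$. So $g(D_i)$ has a modification $E_i\to g(D_i)$ by a manifold which is projective over $S$. After a modification of $D_i$, the map $D_i\to\tY$ factors through $E_i$. Gysin maps of modifications and of projections $E_i\times\PP^l\to E_i$ are split surjective. Hence $\nu_*$ is surjective for
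\[
E:=\coprod_i E_i\times\PP^{\,n-c-\dim E_i}.
\]
By duality, $\nu^*$ is injective.

The map $\phi$ is topologically defined, hence flat and rational. It remains to show that it raises Hodge types by $(c,c)$. By continuity it suffices to check this on a dense set of points. Near a general point of $S$, choose an open set $U\subseteq Y$ with a holomorphic retraction $\kappa:U\to S\cap U$, where $S\cap U$ is a ball over which $E$ is smooth. By Sard's theorem, the regular values $s$ of $\kappa\pi$ are dense. For such an $s$, the fibre $M:=(\kappa\pi)^{-1}(s)$ is a manifold transversal to $\nu$, and $\nu^{-1}(M)=E_s$. By base change, $\phi_s$ is the composite
\[
H^{k-2c}(E_s)\longrightarrow H^k(M)\longrightarrow H^k(E_s)
\]
of push-forward and pullback. A closed $(p,q)$-form on $E_s$ pushes forward to a closed current of type $(p+c,q+c)$ on $M$. This current is cohomologous to a closed smooth form of the same type. So its pullback to the projective manifold $E_s$ is a class of type $(p+c,q+c)$.
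\end{proof}

\begin{prop}\label{prop: factor}
There is a family $Z_S\to S$ with $\dim Z_S=n-2c$ and there are morphisms
\[
h(\tY)\xrightarrow{\ a\ }h(Z_S)[c,c]\xrightarrow{\ b\ }h(\tY)
\]
in $\Mot(Y)$ such that $V_S(ba)=\id$.
\end{prop}
\begin{proof}
Take $E$, $\nu$ and $\phi$ from Lemma \ref{lem: exceptional}, and put $m:=\dim E-\dim S$. Let $Z_S$ be the family obtained from $E$ by Lemma \ref{lem: hyperplane}. In degree $k$, the image of $\phi$ is a summand of both $\HH^{k-2c}(E)(-c)$ and $\HH^k(E)$. For $k\leq m+c$, the first of these is a summand of $\HH^{k-2c}(Z_S)(-c)$. For $k\geq m+c$, the second one is. So the image of $\phi$ is a summand of $\HH(Z_S)[c,c]$.

By semisimplicity, there are therefore morphisms of graded variations
\[
\HH(E)\xrightarrow{\ \sigma\ }\HH(Z_S)[c,c]\xrightarrow{\ \tau\ }\HH(E)[c,c]\qquad\text{with}\qquad\phi\tau\sigma\phi=\phi.
\]
Lift them to $\Mot(Y)$ by Lemma \ref{lem: full}, and put $a:=\sigma\nu^*$ and $b:=\nu_*\tau$. On $V_S$ we have $\nu^*(ba)\nu_*=\nu^*\nu_*$. There $\nu^*$ is injective and $\nu_*$ is surjective, so $V_S(ba)=\id$.
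\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $N$ be an indecomposable summand of $h(\tY)$ with $V_S(N)\neq0$ for some $S\neq Y$. Then $S\subseteq\Sigma$. By Proposition \ref{prop: factor}, the composite
\[
N\longrightarrow h(\tY)\xrightarrow{\ a\ }h(Z_S)[c,c]\xrightarrow{\ b\ }h(\tY)\longrightarrow N
\]
is the identity on $V_S(N)$. It is thus not nilpotent, hence invertible. So $N$ is a summand of $h(Z_S)[c,c]$. In particular, $K(N)$ is supported in $S$.

This cannot happen for $N=I$. Hence $K(I)=IC_Y(\C)$, and the total cohomology of $I_Y$ is $IH^\bullet(Y;\C)$. By Lemma \ref{lem: summands}, it does happen for all other summands in a decomposition $h(\tY)=I\oplus\bigoplus_jN_j$ into indecomposables, say with $S=S_j$ for $N_j$. Put $Z:=\coprod_jZ_{S_j}$, and let $R$ be the sum of the zigzags of $\bigoplus_jA(N_j)[-c,-c]$. Then
\[
A_{\tY}\simeq I_Y\oplus R[c,c],
\]
and $R$ is a direct summand of $A_Z$.

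The bounds on the degrees and conditions (b) and (c) hold for $A_Z$ \cite{Ste21}, and they pass to summands. The zigzags of $A_{\tY}$ are symmetric under the reflections in $p=q$ and $p+q=n$. So are those of $I_Y$, by Lemma \ref{lem: summands}\eqref{it: unique}. Subtracting multiplicities gives (a) for $R$. This proves \eqref{it: main}.

For \eqref{it: quotient}, let $Y$ underlie an orbifold with charts $U=U'/H$, where we may assume that $H$ acts effectively. Let $\cA^{orb}$ and $\cA'^{\,orb}$ be the $\cE_Y$-complexes of invariant forms and currents on the charts. By averaging, the inclusion between them is a quasi-isomorphism for $\del$ and $\delbar$. Also by averaging, $\cA^{orb}$ satisfies the hypothesis of Lemma \ref{lem: nilpotent}, since $U'\to U$ is finite.

Take $\pi$ projective. For each chart, let $W$ be a resolution of the main component of $U'\times_U\pi^{-1}(U)$. Its projections $g:W\to U'$ and $w:W\to\pi^{-1}(U)$ are proper and generically finite, of degrees $1$ and $|H|$. Put
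\[
\lambda:=\tfrac1{|H|}w_*g^*:\cA^{orb}\to\pi_*\cA'_{\tY},\qquad\qquad\mu:=g_*w^*:\pi_*\cA_{\tY}\to\cA'^{\,orb}.
\]
The push-forward of a smooth form under a proper generically finite map has locally integrable coefficients. So these maps are determined by their restrictions to a dense Zariski open set, where they are the obvious identifications. It follows that $\mu$ takes invariant values and that both maps glue. They define chains between $\cA^{orb}$ and $h(\tY)$.

Let $e$ be a chain representing the projector onto $I$. The total complex of $\cA^{orb}$ resolves $\C_Y$. Moreover $\C_Y=IC_Y(\C)=K(I)$, since $Y$ is a rational homology manifold. Endomorphisms of $\C_Y$ are scalars, which can be computed at a general point. Therefore
\[
K(\id-\mu e\lambda)=0\qquad\text{and}\qquad K(e-e\lambda\mu e)=0.
\]
By Lemma \ref{lem: nilpotent}, $\mu e\lambda$ is invertible on $H_\del$ and $H_{\delbar}$ of $A_Y^{orb}$, and $e\lambda\mu e$ is invertible on those of $I_Y$. So $e\lambda$ gives $A_Y^{orb}\simeq I_Y$. For $Y=X/G$ we have $A_Y^{orb}=A_X^G$.
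\end{proof}

\begin{rem}\label{rem: small}
If $\pi$ is a small resolution, then $R\pi_*\C=IC_Y(\C)$. By Lemma \ref{lem: summands}\eqref{it: conservative}, there is then no summand other than $I$, so $I_Y\simeq A_{\tY}$.
\end{rem}

\section{Applications of Theorem \ref{thm: main}}

\subsection{Finite quotients}
Let $G$ and $X$ be as in Theorem \ref{thm: fixed}. We may assume that the action is effective. Let $q:X\to Y=X/G$ be the quotient map and $\pi:\tY\to Y$ a functorial resolution. For $x\in X$ with stabilizer $H$, let $F$ be the component of $X^H$ through $x$. The points of $F$ with stabilizer exactly $H$ form a dense Zariski open subset $F^\circ$. Finitely many such sets $F^\circ$ cover $X$.

\begin{lem}\label{lem: constant}
The sheaves $q^*R^k\pi_*\C$ are constant on each $F^\circ$.
\end{lem}
\begin{proof}
Let $M$ be the $H$-representation $T_xX$. Let $\tilde M\to M/H$ be the functorial resolution and $\Phi$ its fibre over $0$. For every $y\in F^\circ$ there is an $H$-equivariant chart $(X,y)\cong(M,0)$. By functoriality, it identifies $\pi^{-1}(q(y))$ with $\Phi$.

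Two such charts differ by an equivariant automorphism $\gamma$ of the germ $(M,0)$. A holomorphic family of such automorphisms, parametrized by a connected manifold $\Delta$, defines an automorphism of the germ of $M/H\times\Delta$ along $\{0\}\times\Delta$. This lifts to the germ of $\tilde M\times\Delta$ along $\Phi\times\Delta$. So all members of the family act in the same way on $H^k(\Phi)$. Now $\gamma$ is joined to its linear part by the family $z\mapsto t^{-1}\gamma(tz)$, $t\in\C$. The linear part lies in the centralizer of $H$ in $GL(M)$, which is a product of general linear groups and hence connected. Thus $\gamma$ acts trivially on $H^k(\Phi)$.

We obtain identifications $(R^k\pi_*\C)_{q(y)}\cong H^k(\Phi)$ that do not depend on the chart. They are locally constant in $y$. Indeed, a chart at $y$ gives charts at nearby points of $F^\circ$ by translation along $M^H$, and by functoriality $\tilde M$ is a product with $M^H$ as one factor.
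\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fixed}]
Take $c=1$. Let $S\neq Y$ be such that $\LL:=V_S(h(\tY))\neq0$. By the proof of Theorem \ref{thm: main}, it suffices to show that Proposition \ref{prop: factor} holds with a family of the form $F\times T$.

The cohomology sheaves of $IC_S(\LL)$ are summands of those of $R\pi_*\C$. By Lemma \ref{lem: constant}, their pullbacks are constant on each $F^\circ$. So any set $q(F^\circ)$ containing a point of $S$ where these sheaves do not all vanish lies entirely in $S$. There are finitely many such sets and $S$ is irreducible, so $S=q(F)$ for some $F$. From now on, $q$ denotes the finite surjection $F\to S$. The local system $q^*\LL$ is constant.

Take $Z_S$, $a$ and $b$ from Proposition \ref{prop: factor}, and let $T$ be a general fibre of $Z_S\to S$. It is a nonempty projective manifold of dimension $n-2-\dim F$. The variation $q^*\HH(Z_S)$ comes from a family over $F$, namely a resolution of the dominant part of $Z_S\times_SF$. By Lemma \ref{lem: invariant}, its flat sections span a constant subvariation $\mathbb W$, whose fibre is a Hodge substructure of $H^\bullet(T)$. Regard $H^\bullet(T)$ as a constant variation on $F$. By semisimplicity, there are morphisms
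\[
q^*\HH(Z_S)\longrightarrow H^\bullet(T)\longrightarrow q^*\HH(Z_S)
\]
whose composite is the identity on $\mathbb W$. Apply $q_*$, and compose with the inclusion $\HH(Z_S)\to q_*q^*\HH(Z_S)$ and with the trace divided by $\deg q$. We obtain morphisms of graded variations on $S$,
\[
\HH(Z_S)\xrightarrow{\ \sigma\ }\HH(F\times T)\xrightarrow{\ \tau\ }\HH(Z_S).
\]
The image of $V_S(a)$ is a quotient of $\LL$, so its pullback lies in $\mathbb W$. Hence $\tau\sigma$ is the identity on this image. Lift $\sigma$ and $\tau$ by Lemma \ref{lem: full}. Then $V_S(b\tau\circ\sigma a)=\id$, as required.
\end{proof}

Recall that the page-$1$-$\del\delbar$-property \cite{PSU} means that all zigzags have length at most $2$. The $dd^c+3$-property \cite{SW} means that they have length $1$ or $3$. Both Fr\"olicher spectral sequences degenerate at $E_r$ if and only if all even zigzags have length less than $2r$.

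\begin{cor}\label{cor: shapes}
Let $\mathcal P$ be the $\del\delbar$-property, the page-$1$-$\del\delbar$-property, the $dd^c+3$-property, or degeneration at $E_r$ for a fixed $r\geq1$. Suppose that $\mathcal P$ holds for $A_X^G$ and for all components of codimension at least $2$ of fixed loci of subgroups of $G$. Then $\mathcal P$ holds for any functorial resolution of $X/G$.
\end{cor}
\begin{proof}
We have $A_{F\times T}\simeq A_F\otimes A_T$, and the zigzags of $A_T$ are dots. So by Theorem \ref{thm: fixed}, each zigzag of $R$ is a translate of a zigzag of some $A_{F_i}$.
\end{proof}

\begin{ex}
Let $X$ be compact and complex parallelizable, with solvable Lie algebra $\mathfrak g$ of holomorphic vector fields. Let $G$ be any finite group of automorphisms. The evaluation map $X\times\mathfrak g\to TX$ is an equivariant isomorphism. So each component of $X^H$ is parallelizable, with solvable Lie algebra $\mathfrak g^H$. All such manifolds have the page-$1$-$\del\delbar$-property \cite{KS23}. Hence so does a functorial resolution of $X/G$.
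\end{ex}

\begin{ex}
Let $X$ be a connected compact manifold, and let the symmetric group $\mathfrak S_m$ act on $X^m$. The fixed loci of its subgroups are powers of $X$. By the K\"unneth formula, a functorial resolution of $X^m/\mathfrak S_m$ is therefore a $\del\delbar$-manifold if $X$ is one. Likewise, its Fr\"olicher spectral sequence degenerates at $E_r$ if that of $X$ does.
\end{ex}

\subsection{Arbitrary resolutions}

\begin{cor}
In Theorem \ref{thm: main}, the zigzags of $R$ are dots if $n\leq3$, or if the components of $\Sigma$ are in Fujiki's class $\mathcal C$. If $n\leq4$, then $R$ has the $dd^c+3$-property.
\end{cor}
\begin{proof}
Points, curves, and manifolds projective over a space in class $\mathcal C$ are in class $\mathcal C$, so they are $\del\delbar$-manifolds. Compact complex surfaces have the $dd^c+3$-property \cite{SW}.
\end{proof}

For example, every resolution of a compact three-dimensional $\del\delbar$-orbifold is a $\del\delbar$-manifold. By \cite{LR}, this fails in dimension four. We end with the two examples on the sharpness of Theorem \ref{thm: main}.

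\begin{ex}\label{ex: sharp}
Let $c\geq1$, and let $C$ be the projective cone over the Segre embedding of $\PP^c\times\PP^{c-1}$. It has dimension $2c$ and two resolutions, the projective bundles
\[
C_1=\PP\big(\Oh_{\PP^c}(-1)^{\oplus c}\oplus\Oh\big),\qquad\qquad C_2=\PP\big(\Oh_{\PP^{c-1}}(-1)^{\oplus(c+1)}\oplus\Oh\big).
\]
Their fibres over the vertex are $\PP^c$ and $\PP^{c-1}$, and the second resolution is small. Comparing Hodge numbers gives $A_{C_1}\simeq A_{C_2}\oplus\C[c,c]$. Let $Z$ be any compact connected manifold of dimension $n-2c$, and put $Y=Z\times C$. By Remark \ref{rem: small}, $I_Y\simeq A_{Z\times C_2}$. The resolution $\tY=Z\times C_1$ has exceptional set of codimension $c$, and $A_{\tY}\simeq I_Y\oplus A_Z[c,c]$.
\end{ex}

\begin{ex}\label{ex: node}
The cone $Y\subseteq\PP^4$ over a smooth quadric surface has a rational singularity. Its Betti numbers satisfy $b_2=1$ and $b_4=2$. Suppose that $A_{\tY}\simeq B\oplus R[1,1]$ for some resolution, where $R$ satisfies (a) with $k=1$. Then the Betti numbers of $B$ are symmetric about degree $3$. So $B$ cannot compute the ordinary cohomology of $Y$.
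\end{ex}

\end{document}
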